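\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Qb}{\overline{Q}}
\newcommand{\Xb}{\overline{\Xi}}
\newcommand{\Qh}{\widehat{Q}}
\newcommand{\Xh}{\widehat{\Xi}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Chen-Ruan Rings of Toric Complete Intersections]{The Chen-Ruan Cohomology Ring of a\\ Quasi-smooth Toric Complete Intersection}
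\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the rational Chen-Ruan cohomology ring of every quasi-smooth complete intersection in a complete toric orbifold, including the classes that do not come from the ambient space. No nefness, nondegeneracy or Calabi-Yau condition is imposed, and the equations may have base points. Each $3$-point function is the product of an explicit toric intersection number and an integral of primitive classes, which reduces to Poincar\'e pairings. The computation of Park and Poddar for the mirror quintic is a special case.
\end{abstract}

\maketitle

\section{Introduction}

The orbifold cup product of Chen and Ruan (cf.$\;$\cite{CR}) is defined by integrating three cohomology classes of twisted sectors against the Euler class of an obstruction bundle. Park and Poddar \cite{PP} evaluated these integrals for the mirror quintic. They also sketched a procedure for nondegenerate Calabi-Yau hypersurfaces in simplicial toric varieties, subject to a conjecture on the obstruction bundle.

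That bundle is now well understood, through the work of Borisov, Chen and Smith \cite{BCS} on toric orbifolds, of Chen and Hu \cite{CH} on abelian orbifolds, and of Jarvis, Kaufmann and Kimura \cite{JKK} in general. Their formulas take as input the cohomology rings of the sectors and the maps between them. For subvarieties of a toric orbifold this input is the difficult part. Mavlyutov described the middle cohomology of ample complete intersections \cite{Ma1} and the ordinary cohomology ring of semiample nondegenerate hypersurfaces \cite{Ma2}. Borisov and Mavlyutov \cite{BM} expressed the Chen-Ruan groups of a nondegenerate ample Calabi-Yau hypersurface as a sum over the faces of a cone.

A nondegenerate hypersurface is transverse to the torus orbits. This fails as soon as the linear system has base points, for example for the K3 surface of degree $5$ in $\pp(1,1,1,2)$. Sectors may then lie in the base locus and have excess dimension, and primitive classes may restrict nontrivially to them. In weighted projective spaces such complete intersections have been studied by Chiodo and Nagel \cite{CN} and by Janda, Sultani and Zhou \cite{JSZ}. We know of no description of the whole ring in a general toric orbifold, even for the untwisted sector.

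Here we give such a description, assuming only that the complete intersection $X$ is quasi-smooth. Theorem~\ref{thm:add} writes the cohomology of each sector as $\bigoplus_C P_C\otimes U_C$. The sum runs over the faces $C$ of the Cayley cone of the equations, $P_C$ is a space of primitive classes on a smooth variety $Z_C$, and $U_C$ is a combinatorial space of piecewise polynomial functions $\varphi(n,k)$. Our main result, Theorem~\ref{thm:main}, gives every $3$-point function. On the untwisted sector it reads
$$
\int_X\prod_{j=1}^3(a_j\otimes\varphi_j)\;=\;\int_{Z_C}a_1a_2a_3\;\cdot\int_\Lambda\;\prod_{j=1}^3\varphi_j(n,k_j)\prod_{i\notin I}\min(k_{1i},k_{2i},k_{3i}),
$$
where the last factor is an intersection number on the toric variety of a polyhedral cone $\Lambda$. Without base points the formula simplifies (Corollary~\ref{cor:free}) and completes the program of \cite{PP}. For hypersurfaces that special case could also be assembled from \cite{Ma2} and \cite{CH}. We observe as well that the conjecture of \cite{PP} on the Riemann bilinear relations has a short proof (Proposition~\ref{prop:riemann}). Quantum corrections are not considered.

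As in \cite{CN}, we replace $X$ by a vector bundle with a function on it. Base points prevent this bundle from being proper over an affine variety, so we enlarge it and then apply the decomposition theorem for toric maps (cf.$\;$\cite{CMM}). The way we make the decomposition canonical is a topological version of an argument in \cite{BM} and \cite{Bo}. To compute products we trade the small diagonal of $X$ for the linear equations $p_1+p_2+p_3=0$ in three copies of the fiber. These equations, which are suggested by the $p$-fields of \cite{CL}, do not involve the equations of $X$ at all.

\section{Preliminaries}

Homology and cohomology have rational coefficients. Fundamental classes and integrals are the orbifold ones, so they are divided by the order of the generic local group.

\subsection{Quasi-smooth Complete Intersections}

Let $N$ be a lattice with dual $M$, and let $\Xi$ be a complete simplicial fan in $N_\rr$ with a nonzero lattice vector $b_\rho$ on each ray $\rho$. Let $Y$ be the associated toric orbifold (cf.$\;$\cite{BCS}), with homogeneous coordinates $x_\rho$, divisors $D_\rho$ and orbit closures $V(\sigma)$. For $1\le i\le r$ let
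$$
f_i=\sum_{m\in\mathcal A_i}\alpha_{im}\prod_\rho x_\rho^{\lan m,b_\rho\ran+c_{i\rho}},\qquad \emptyset\ne\mathcal A_i\subset M,
$$
be a section of $L_i=\mathcal O(\sum_\rho c_{i\rho}D_\rho)$. We assume that $X=\{f_1=\dots=f_r=0\}$ is {\it quasi-smooth}, that is, $(f_1,\ldots,f_r)$ is transverse to zero in the orbifold charts. Put $X_\sigma=X\cap V(\sigma)$.

\subsection{Toric Intersection Numbers}

Consider any simplicial fan with a lattice vector chosen on each ray. Let $y_s$ be the piecewise linear function that is $1$ on the vector of the ray $s$ and $0$ on the others. Rational piecewise linear functions are the same as invariant $\qq$-Cartier divisors, and pullback under a toric map is composition. For a cone $S$, the product $y^S=\prod_{s\subset S}y_s$ cuts out the orbifold fundamental class of the orbit closure.

Suppose that the support of the fan is a convex cone $\Lambda$, and regard the fan in the linear span of $\Lambda$. If a piecewise polynomial $\varphi$ vanishes on the relative boundary of $\Lambda$, then each of its monomials in the $y_s$ is a product of divisors with compact intersection. We write $\int_\Lambda\varphi$ for the resulting intersection number. Only the part of $\varphi$ of degree $\dim\Lambda$ contributes, and in that degree (cf.$\;$\cite{Br})
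\begin{equation}\label{eq:brion}
\int_\Lambda\varphi=\sum_{S\ {\rm maximal}}\frac{\varphi|_S}{{\rm mult}(S)\;y^S|_S}\, .
\end{equation}
Here ${\rm mult}(S)$ is the index of the sublattice spanned by the vectors of $S$. Refining the fan does not change $\int_\Lambda\varphi$.

\subsection{The Cayley Cone}

Write the points of $N_\rr\oplus\rr^r$ as $(n,k)$, and let $e_1,\ldots,e_r$ be the basis of $\zz^r$. The {\it Cayley cone} $K$ is spanned in the dual space by the vectors $(m,e_i^*)$ with $m\in\mathcal A_i$. Let $A={\rm Spec}\,\cc[K\cap(M\oplus\zz^r)]$, and consider on $A$ the function
$$W=\sum_i\sum_{m\in\mathcal A_i}\alpha_{im}\chi^{(m,e_i^*)}.$$
A face $C$ of $K$ has a torus orbit $O_C\subset A$ and a dual face $C^*=K^\vee\cap C^\perp$. We shall assume that
\begin{equation}\label{eq:gen}
W|_{O_C}\text{ has no critical point when }C\ne0 .
\end{equation}
This costs nothing. By Euler's relation a critical point lies in $\{W=0\}$, so (\ref{eq:gen}) holds for general $\alpha_{im}$ by Bertini's theorem. The coefficients for which $X$ is quasi-smooth form a Zariski open set, over which the Chen-Ruan ring is locally constant by Ehresmann's theorem. Note that (\ref{eq:gen}) does not make $X$ transverse to the orbits of $Y$.

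A point $(n,k)$ in the relative interior of $C^*$ describes $C$ as follows. Let
$$I=I(C)=\{\,i\;|\;k_i+\min\lan\mathcal A_i,n\ran=0\,\},$$
and for $i\in I$ let $\Gamma_i\subset\mathcal A_i$ be the subset where $n$ is minimal. Then $C$ is spanned by the $(m,e_i^*)$ with $i\in I$ and $m\in\Gamma_i$. Dropping some indices from $I$ gives another face, which we call a {\it subsystem} of $C$.

Let $M_C\subset M$ be the saturated sublattice spanned by the differences within each $\Gamma_i$, and let $T_C$ be the torus with characters $M_C$. Choose $m_i\in\Gamma_i$ and put $f_i^C=\sum_{m\in\Gamma_i}\alpha_{im}\chi^{m-m_i}$. Choose a smooth projective toric variety $Y_C\supset T_C$ whose fan refines the normal fans of the Newton polytopes of the $f_i^C$. By induction we arrange that $Y_C$ maps to $Y_{C'}$ for each subsystem $C'$. The $f^C_i$ are sections of globally generated line bundles on $Y_C$. By (\ref{eq:gen}), any subset of them is transverse to zero on every orbit, since a linear relation among their differentials at a common zero gives a critical point of $W$ on the orbit of a nonzero face of $C$. Hence $Z_C=\{f_i^C=0,\ i\in I\}\subset Y_C$ is empty or smooth of dimension $\delta(C)={\rm rank}\,M_C-|I|$.

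\begin{definition}\label{def:P}
Let $P_C\subset H^{\delta(C)}(Z_C)$ consist of the classes $a$ such that:
\begin{itemize}
\item[(i)] $a$ restricts to zero on $Z_C\cap D$ for each prime toric divisor $D$ of $Y_C$;
\item[(ii)] for each $i\in I$, the Gysin image of $a$ in $\{f^C_l=0,\ l\in I\setminus\{i\}\}$ is zero.
\end{itemize}
In particular $Z_0$ is a point and $P_0=\qq$.
\end{definition}

\section{Tricyclic Sectors}

\subsection{The Sectors of $X$}

The sectors of $Y$ are indexed by the lattice points $v=\sum\theta_\rho(v)b_\rho$ with $0\le\theta_\rho(v)<1$, such that the rays with $\theta_\rho(v)\neq0$ span a cone $\sigma(v)\in\Xi$ (cf.$\;$\cite{BCS}). The sector is $V(\sigma(v))$. Its group element acts on $\mathcal O(D_\rho)$ by $e^{2\pi\sqrt{-1}\,\theta_\rho(v)}$ and on $L_i$ by $e^{2\pi\sqrt{-1}\,\theta_i(v)}$, where $\theta_i(v)$ is the fractional part of $\sum_\rho c_{i\rho}\theta_\rho(v)$. Since $X$ has normal bundle $\bigoplus L_i$, we have
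$$
H^*_{orb}(X)=\bigoplus_vH^{*-2\iota(v)}(X_{\sigma(v)}),\qquad\iota(v)=\sum_\rho\theta_\rho(v)-\sum_i\theta_i(v).
$$

Borrowing the term of \cite{PP}, we call $(v_1,v_2,v_3)$ {\it tricyclic} if the cones $\sigma_j=\sigma(v_j)$ span a cone $\sigma\in\Xi$ and every $\Theta_\rho=\sum_j\theta_\rho(v_j)$ is an integer. Put $\Theta_i=\sum_j\theta_i(v_j)$ and $J=\{i\,|\,\Theta_i=0\}$. Locally $V(\sigma)$ is the fixed locus of the group $G$ generated by the three elements. For $i\notin J$ this group acts nontrivially on $L_i$, so every monomial of $f_i$ vanishes on $V(\sigma)$. Taking $G$-invariants in the surjection $TY|_X\to\bigoplus L_i$ shows that the $f_i$ with $i\in J$ cut out $X_\sigma$ transversally in $V(\sigma)$. Thus $X_\sigma$, and likewise each $X_{\sigma(v)}$, is a compact orbifold, possibly empty or disconnected.

For $\eta_j\in H^*(X_{\sigma_j})$ the {\it $3$-point function} is
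\begin{equation}\label{eq:3pt}
\lan\eta_1,\eta_2,\eta_3\ran_{orb}=\int_{X_\sigma}\eta_1\,\eta_2\,\eta_3\;e(E),
\end{equation}
where $E$ is the obstruction bundle. It is zero if the triple is not tricyclic. Taking $\eta_3=1$ gives the nondegenerate orbifold pairing, and the product is defined by $\lan\eta_1\cup_{orb}\eta_2,\eta_3,1\ran_{orb}=\lan\eta_1,\eta_2,\eta_3\ran_{orb}$.

\subsection{Obstruction Bundle}

For the moment let $X$ be any complex orbifold, and let $G$ be generated by elements $g_1,g_2,g_3$ of a local group with $g_1g_2g_3=1$. Let $\Sigma\to\pp^1$ be the $G$-cover branched over three points with these monodromies. By definition $E=(TX\otimes H^{0,1}(\Sigma))^G$.

Park and Poddar find $H^{0,1}(\Sigma)$ from the action of $G$ on $H^1(\Sigma;\zz)$ by solving the Riemann bilinear relations, and they conjecture that these relations always suffice to identify $E$. In invariant terms, a {\it solution} is a $G$-invariant Lagrangian subspace $B\subset H^1(\Sigma;\cc)$ on which $\sqrt{-1}\int\omega\wedge\overline\omega$ is positive definite.

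\begin{proposition}\label{prop:riemann}
For every solution $B$ we have $E\cong(TX\otimes\overline B)^G$. If $G$ is abelian, then $H^{1,0}(\Sigma)$ is the only solution.
\end{proposition}

\begin{proof}
The Hermitian form is positive on $H^{1,0}$ and negative on $\overline B$, so these spaces meet in zero. Projection along $H^{1,0}$ is then a $G$-isomorphism $\overline B\to H^{0,1}$, and it induces the isomorphism of bundles. If $G$ is abelian, then $H^1(\Sigma;\cc)$ is multiplicity free. Indeed it has no invariants, and a nontrivial rank one local system on the thrice punctured sphere has $h^1=1$. Isomorphic submodules therefore coincide.
\end{proof}

We return to our complete intersection. If a character $\chi$ has $\chi(g_j)=e^{2\pi\sqrt{-1}\,\theta_j}$ with $0\le\theta_j<1$, then $(\chi\otimes H^{0,1}(\Sigma))^G$ is a line when $\theta_1+\theta_2+\theta_3=2$, and is zero otherwise (cf.$\;$\cite{BCS},$\,$\cite{CH}). Applying this to the Euler sequence of $Y$ and the normal sequence of $X$, we obtain the following.

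\begin{proposition}\label{prop:euler}
The Euler class $e(E)$ is the restriction to $X_\sigma$ of the polynomial $\varepsilon(y)$, the homogeneous part of degree $\#\{\rho\,|\,\Theta_\rho=2\}-\#\{i\,|\,\Theta_i=2\}$ of
$$
\prod_{\Theta_\rho=2}(1+y_\rho)\prod_{\Theta_i=2}\Bigl(1+\sum_\rho c_{i\rho}y_\rho\Bigr)^{-1}.
$$
\end{proposition}

\section{Cohomology of the Twisted Sectors}

\subsection{Homology with a Potential}

For a variety or orbifold $\EE$ with a function $W$, let
$$\HH(\EE)=H^{BM}_*(\{\re W\le0\})$$
be the Borel-Moore homology of the indicated closed set. It has proper pushforwards, restrictions to open sets, and cap products by classes with supports. For an orbifold it is Poincar\'e dual to $H^*(\EE,\{\re W>0\})$.

\begin{lemma}\label{lem:thom}
Let $V$ be a compact complex orbifold, and let $f_i$ $(i\in J)$ be sections of line bundles $L_i$ with common zero set $Z$. Let $pr:\EE\to V$ be a vector bundle with a surjection $s:\EE\to\bigoplus_{J}L_i^{-1}$, and put $W=\sum s_if_i$.
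\begin{itemize}
\item[(i)] The map $pr^*:H_*(Z)\to H^{BM}_*(pr^{-1}Z)\to\HH(\EE)$ is an isomorphism.
\item[(ii)] Under these isomorphisms, the pushforward $\HH(\{s_i=0\})\to\HH(\EE)$ is minus the operation of intersecting with $\{f_i=0\}$.
\item[(iii)] If $(f_i)$ is transverse to zero, then $pr^*[Z]=(-1)^{|J|}[\{s=0\}]$.
\end{itemize}
\end{lemma}

\begin{proof}
Identify $L_i^{-1}$ with $\overline{L}_i$ by a Hermitian metric, and take a smooth section $\gamma$ of $\EE$ with $s_i\circ\gamma=\overline{f}_i$. Then $W\circ\gamma=\sum|f_i|^2$. The fibers of $\{\re W>0\}$ are convex, so $\gamma$ and $pr$ are inverse homotopy equivalences between $(V,V\setminus Z)$ and $(\EE,\{\re W>0\})$. This gives (i). In (ii), a class pulled back from $V$ is multiplied by the Thom class of $\{s_i=0\}$. The pullback of this Thom class by $\gamma$ is the localized Euler class of $\overline f_i$, which is minus that of $f_i$. Iterating gives (iii).
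\end{proof}

Being a Thom map, $pr^*$ commutes with pushforward when $\EE$ and $W$ are pulled back along a morphism of compact orbifolds.

Let $Q$ be the total space of $\bigoplus_{i=1}^rL_i^{-1}$ over $Y$. Its fan $\Xi_Q$ has the vectors $(b_\rho,c_{1\rho},\ldots,c_{r\rho})$ and $e_i$. We identify $\sigma\in\Xi$ with the cone spanned by the corresponding vectors of the first kind, so that the orbit closure $Q_\sigma$ is the restriction of $Q$ to $V(\sigma)$. The support of $\Xi_Q$ lies in $K^\vee$. Thus $Q$ maps to $A$, and $W$ pulls back to $\sum p_if_i$, where the $p_i$ are the fiber coordinates. By Lemma~\ref{lem:thom},
\begin{equation}\label{eq:XQ}
H_*(X_\sigma)\cong\HH(Q_\sigma).
\end{equation}

Fix a simplicial fan $\Xb\supset\Xi_Q$ with support $K^\vee$. To get one, complete $\Xi_Q$ (cf.$\;$\cite{Su}), intersect with $K^\vee$, and subdivide without changing the simplicial cones (cf.$\;$\cite{CLS}, Proposition~11.1.7). Its toric orbifold $\Qb$ contains $Q$ as an open set, and $q:\Qb\to A$ is proper.

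\subsection{Orbit Closures in $\Qb$}

\begin{definition}\label{def:U}
Let $S\in\Xb$ and let $C$ be a face of $K$. Let $R_C(S)$ be spanned by the monomials $\varphi$ in the $y_s$ for which the rays occurring in $y^S\varphi$ span a cone of $\Xb$ whose relative interior lies in that of $C^*$. We give it the symmetric form
$$(\varphi,\psi)=\int_{C^*}y^S\varphi\,\psi .$$
Let $R^\infty_C(S)$ be spanned by those monomials for which the cone is not in $\Xi_Q$. Taking orthogonals in $R_C(S)$, put
$$U_C(S)=R_C^\infty(S)^\perp\big/R_C(S)^\perp .$$
\end{definition}

Let $A[C]\subset A$ be the open set where the characters in $C$ are invertible. The preimage of $A[C]$ in the orbit closure $\Qb_S$ is a product $O_C\times F$, where $F$ is the orbit closure of $S$ in the toric variety of the fan $\Xb\cap C^*$ in the span of $C^*$. (If $S\not\subset C^*$, then $F$ is empty.) The preimage of $O_C$ is $O_C\times F_0$, where the compact set $F_0$ is the union of the orbits of the interior cones. An element $\varphi\in R_C(S)$ is a class on $F$ with support in $F_0$. We may therefore define
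$$
\beta_C:\HH(\Qb_S)\to{\rm Hom}(R_C(S),\HH(O_C)),\qquad\beta_C(\xi)(\varphi)=q_*\bigl(\varphi\cap\xi|_{O_C\times F}\bigr).
$$

\begin{proposition}\label{prop:dec}
There are subspaces $\Pi_C\subset\HH(O_C)$, lying in degree $\dim C$ and depending only on $C$ and $W|_{O_C}$, such that $\beta=(\beta_C)$ is injective with image
$$\bigoplus_C\ \Pi_C\otimes\{(\psi,\cdot)\;|\;\psi\in R_C(S)\}.$$
\end{proposition}

\begin{proof}
For a complex $\FF$ on $A$ that is constructible along the orbits, put $\Phi(\FF)=H^*_{\{\re W\le0\}}(A,\FF)$. The action of $\rr_{>0}$ through $\sum e_i$ contracts $A$ to the point $O_0$, preserving the orbits and the set $\{\re W\le 0\}$. So $\Phi(\FF)$ is the stalk at $O_0$ of the vanishing cycles of $\FF$. These are supported at $O_0$ by (\ref{eq:gen}), and vanishing cycles preserve perversity (cf.$\;$\cite{KS}, Corollary~10.3.13). Hence $\Phi$ is exact on perverse sheaves and places them in degree zero.

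The inclusion $j=j_C:O_C\to A$ is affine, so $j_!\qq[\dim C]$ and $Rj_*\qq[\dim C]$ are perverse. The intersection complex $IC_C$ of $\overline{O}_C$ is a quotient of the first and a subobject of the second. Define $\Pi_C$ as the image of $\Phi(j_!\qq)\to\Phi(Rj_*\qq)=\HH(O_C)$.

Take $\FF=Rq_*\qq_{\Qb_S}$, so that $\Phi(\FF)=\HH(\Qb_S)$. Adjunction gives maps
\begin{equation}\label{eq:sandwich}
\bigoplus_C\Phi(j_{C!}\,j_C^!\FF)\longrightarrow\Phi(\FF)\longrightarrow\bigoplus_C\Phi(Rj_{C*}\,j_C^*\FF).
\end{equation}
By the product structure, $j_C^!\FF$ and $j_C^*\FF$ are the constant complexes with cohomology $H^*_{F_0}(F)=H_*(F_0)$ and $H^*(F_0)$. By the decomposition theorem (cf.$\;$\cite{BBD}, Th\'eor\`eme~6.2.5), $\FF$ is therefore a direct sum of shifts of the $IC_C$. For each such summand, the exactness of $\Phi$ makes the first map of (\ref{eq:sandwich}) surjective and the second injective. The same then holds for $\FF$. So $\Phi(\FF)$ is identified with the image of the composite.

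The composite is diagonal, because $j_{C'}^*j_{C!}=0$ for $C\ne C'$. Its $C$-th entry is the tensor product of $\Phi(j_!\qq)\to\HH(O_C)$ with the intersection form $H_*(F_0)\to H^*(F_0)$ of $F$. Evaluating the $C$-th component of the second map on $\varphi\cap[F]\in H_*(F_0)$ gives $\beta_C(\cdot)(\varphi)$.

It remains to see that the classes $\varphi\cap[F]$ span $H_*(F_0)$. The variety $F$ is proper over an affine toric variety, and $F_0$ is the fiber over its fixed point, so $H^*(F)=H^*(F_0)$. As $F$ is an orbifold and $F_0$ is compact, these groups are pure. The lowest weight Borel-Moore homology of a union of tori is spanned by the classes of their closures, and these classes have the required form.
\end{proof}

\begin{lemma}\label{lem:kernel}
Let $\partial\subset\Qb_S$ be a closed invariant subset. The kernel of $\HH(\Qb_S)\to\HH(\Qb_S\setminus\partial)$ is spanned by the pushforwards from the orbit closures in $\partial$.
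\end{lemma}

\begin{proof}
The kernel is the image of $\HH(\partial)=\Phi(Rq_*\omega_\partial)$, where $\omega$ denotes the dualizing complex. We use the weight argument of \cite{De}, \S8.2, for mixed Hodge modules \cite{Sa}. Let $\pi:\partial'\to\partial$ be the disjoint union of the irreducible components. The cokernel of $\qq_\partial\to\pi_*\qq$ is resolved by constant sheaves on their intersections, so it has weights $\le0$. Dually, the cone of $\pi_*\omega_{\partial'}\to\omega_\partial$ has weights $\ge1$. Hence the cokernel of
$${}^pH^l(Rq_*\pi_*\omega_{\partial'})\to{}^pH^l(Rq_*\omega_\partial)$$
has weights $>l$. But ${}^pH^l(Rq_*\omega_{\Qb_S})$ is pure of weight $l$, so both perverse sheaves have the same image in it. Now apply the exact functor $\Phi$.
\end{proof}

The last two statements also apply with $C$ in place of $K$. Let $Q^C\to Y_C$ be the sum of the duals of the line bundles of the $f_i^C$. Its fan has support $C^\vee$, and its torus is $O_C$. In this case $\beta_C$ is the restriction
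\begin{equation}\label{eq:model}
H_*(Z_C)\cong\HH(Q^C)\longrightarrow\HH(O_C),
\end{equation}
so the image of (\ref{eq:model}) is $\Pi_C$. By Lemma~\ref{lem:kernel} the kernel comes from the toric divisors of $Q^C$, which are the preimages of those of $Y_C$ and the divisors $\{p_i=0\}$. By Lemma~\ref{lem:thom}, a class annihilates these two kinds of contributions exactly when it satisfies (i) and (ii) of Definition~\ref{def:P}. Thus (\ref{eq:model}) induces a perfect pairing
\begin{equation}\label{eq:dual}
\lan\;,\,\ran:P_C\times\Pi_C\to\qq .
\end{equation}

\subsection{The Decomposition}

\begin{theorem}\label{thm:add}
Let $\sigma=\sigma(v)$. For every $\xi\in H_*(X_\sigma)$ the class $pr^*\xi$ extends to some $\overline\xi\in\HH(\Qb_\sigma)$, and the rule
\begin{equation}\label{eq:rule}
\lan a\otimes\varphi,\xi\ran=\lan a,\beta_C(\overline\xi)(\varphi)\ran
\end{equation}
defines an isomorphism $\bigoplus_CP_C\otimes U_C(\sigma)\cong H^*(X_\sigma)$. If $\varphi$ is homogeneous, then $a\otimes\varphi$ has degree $\dim C+2\deg\varphi-2r$.
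\end{theorem}

\begin{proof}
Since $X_\sigma$ is an orbifold, $\xi=\eta\cap[X_\sigma]$ for a cohomology class $\eta$. Take the closure in $\Qb_\sigma\times X_\sigma$ of the graph of $pr^{-1}(X_\sigma)\to X_\sigma$, with the orbifold multiplicities. It lies in $\{W=0\}$ and is proper over $\Qb_\sigma$. Capping it with $\eta$ and pushing forward gives $\overline\xi$.

By (\ref{eq:XQ}) and Lemma~\ref{lem:kernel}, $H_*(X_\sigma)$ is then the quotient of $\HH(\Qb_\sigma)$ by the pushforwards from the $\Qb_S$ with $S\supset\sigma$ and $S\notin\Xi_Q$. In terms of Proposition~\ref{prop:dec}, the projection formula shows that such a pushforward is the identity on $\Pi_C$ and sends $\psi\in R_C(S)$ to $\psi\,y^S/y^\sigma$. These products span $R_C^\infty(\sigma)$. Hence
$$H_*(X_\sigma)\cong\bigoplus_C\Pi_C\otimes R_C(\sigma)\big/\bigl(R_C(\sigma)^\perp+R^\infty_C(\sigma)\bigr).$$
The form on the finite dimensional space $R_C(\sigma)/R_C(\sigma)^\perp$ is nondegenerate, so the last factor is dual to $U_C(\sigma)$. Now dualize, using (\ref{eq:dual}). The degree follows because $pr^*$ raises degrees by $2r$ and $\Pi_C$ lies in degree $\dim C$.
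\end{proof}

\begin{remark}\label{rem:unit}
Let $u_i$ be the piecewise linear function of the ray $e_i$. Then $u_1\cdots u_r$ is the Thom class of $Q\to Y$. By (\ref{eq:rule}), $1\otimes u_1\cdots u_r$ is the class $1\in H^0(X_\sigma)$. Multiplying it by polynomials in the $y_\rho$ gives the ambient classes.
\end{remark}

\section{The $3$-Point Function}

Call three faces $C_1,C_2,C_3$ of $K$ {\it compatible} if the relative interiors of the $C_j^*$ contain points $(n,k_j)$ with the same $n$. In that case $C=C_1+C_2+C_3$ is the face described by $(n,\min_jk_j)$. Its index set is $I=I_1\cup I_2\cup I_3$, where $I_j=I(C_j)$. Each $C_j$ is a subsystem of $C$, so classes on $Z_{C_j}$ pull back to $Z_C$.

In $N_\rr\oplus(\rr^r)^3$ consider the cone $\Lambda_0$ and its face $\Lambda$ given by
\begin{align*}
\Lambda_0&=\{(n,k_1,k_2,k_3)\;|\;(n,k_j)\in K^\vee\text{ for all }j\},\\
\Lambda&=\{(n,k_1,k_2,k_3)\;|\;(n,k_j)\in C_j^*\text{ for all }j\}.
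\end{align*}
Put $c_\rho=(c_{1\rho},\ldots,c_{r\rho})$, and lift each $\sigma\in\Xi$ to the cone spanned by the vectors $(b_\rho,c_\rho,c_\rho,c_\rho)$. Choose a simplicial fan $\Xh$ with support $\Lambda_0$ such that:
\begin{itemize}
\item[(i)] it contains the lifted cones;
\item[(ii)] each of the three projections maps its cones into cones of $\Xb$;
\item[(iii)] the functions $\mu_i=\min(k_{1i},k_{2i},k_{3i})$ are linear on its cones.
\end{itemize}
For example, cut $\Lambda_0$ by the products of cones of $\Xb$ and by the hyperplanes $k_{ji}=k_{j'i}$, and then subdivide as before. Let $\hat y_\rho$ be the piecewise linear function of the vector $(b_\rho,c_\rho,c_\rho,c_\rho)$, and let $\hat y^\sigma=\prod_{\rho\subset\sigma}\hat y_\rho$.

\begin{theorem}\label{thm:main}
Let $X$ be a quasi-smooth complete intersection in a complete toric orbifold, with coefficients satisfying {\rm(\ref{eq:gen})}. Let $(v_1,v_2,v_3)$ be tricyclic, with $\sigma$, $J$ and $\varepsilon$ as in Section~3, and let
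$$\eta_j=a_j\otimes\varphi_j\in P_{C_j}\otimes U_{C_j}(\sigma_j)\subset H^*_{orb}(X)$$
lie in the sector of $v_j$. If $C_1,C_2,C_3$ are not compatible, then $\lan\eta_1,\eta_2,\eta_3\ran_{orb}=0$. If they are compatible, then
\begin{equation}\label{eq:main}
\lan\eta_1,\eta_2,\eta_3\ran_{orb}=\int_{Z_C}a_1a_2a_3\;\cdot\int_\Lambda\hat y^\sigma\,\varepsilon(\hat y)\prod_{j=1}^3\varphi_j(n,k_j)\prod_{i\in J\setminus I}\mu_i .
\end{equation}
\end{theorem}

The second integral is defined. Indeed, where its integrand is nonzero each $(n,k_j)$ is interior to $C_j^*$, so the point is interior to $\Lambda$.

\begin{proof}
On a product we use the sum of the three functions $W$. The cross product identifies $\HH$ of a product with the tensor product of the groups $\HH$ of the factors. This is the Thom-Sebastiani theorem for constructible complexes \cite{Mas}, applied at the point $O_0$.

By (\ref{eq:3pt}) and Proposition~\ref{prop:euler}, we must evaluate $\eta_1\times\eta_2\times\eta_3$ on the image $\xi\in H_*(\prod X_{\sigma_j})$ of $\varepsilon\cap[X_\sigma]$. Put $O=\prod O_{C_j}$ and $\varphi=\varphi_1\times\varphi_2\times\varphi_3$. If $\overline\xi\in\HH(\prod\Qb_{\sigma_j})$ is any extension of $pr^*\xi$, then (\ref{eq:rule}) gives
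\begin{equation}\label{eq:eval}
\lan\eta_1,\eta_2,\eta_3\ran_{orb}=\lan a_1\otimes a_2\otimes a_3,\;q_*(\varphi\cap\overline\xi)\ran,
\end{equation}
where $q_*(\varphi\cap\overline\xi)\in\HH(O)$ is computed over $\prod A[C_j]$.

\smallskip
{\it Step 1: the diagonal.} Let $\EE\to V(\sigma)$ be the pullback of the bundle $\prod Q_{\sigma_j}$, with fiber coordinates $p_{ji}$. The $f_i$ with $i\notin J$ vanish on $V(\sigma)$. So on $\EE$ we have
$$W=\sum_{i\in J}s_if_i,\qquad s_i=p_{1i}+p_{2i}+p_{3i}.$$
By Lemma~\ref{lem:thom}(iii), $pr^*\xi$ is the pushforward of $(-1)^{|J|}\varepsilon\cap[\{s_i=0,\ i\in J\}]$.

\smallskip
{\it Step 2: an extension.} Let $\Qh_\sigma$ be the orbit closure of $\sigma$ in the toric variety of $\Xh$. By (ii) there is a proper map $\nu:\Qh_\sigma\to\prod\Qb_{\sigma_j}$ of the underlying varieties. By (iii) each $[p_{1i}:p_{2i}:p_{3i}]$ is a morphism $\Qh_\sigma\to\pp^2$. Let $\lambda_i$ be the pullback of the class of the line $\{z_1+z_2+z_3=0\}$, with support in the preimage of this line. Without its support, $\lambda_i$ is the class of the piecewise linear function $-\mu_i$.

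The common support of the $\lambda_i$, $i\in J$, lies in $\{W=0\}$. Indeed, the three pullbacks of a monomial $\chi^{(m,e_i^*)}$ are regular functions proportional to $(z_1,z_2,z_3)$, so their sum vanishes over the line. For $i\notin J$ they vanish on all of $\Qh_\sigma$. We may thus put
$$\overline\xi=(-1)^{|J|}\,\nu_*\Bigl(\varepsilon(\hat y)\prod_{i\in J}\lambda_i\cap[\Qh_\sigma]\Bigr).$$
Over $\prod Q_{\sigma_j}$ the map $\nu$ factors through a proper birational map to $\EE$. This map sends the common support into the subbundle $\{s_i=0,\ i\in J\}$, which is irreducible of codimension $|J|$. So $\prod\lambda_i\cap[\Qh_\sigma]$ pushes forward to a multiple of the class of the subbundle, and restriction to the open orbit shows that the multiple is $1$. By Step~1, $\overline\xi$ extends $pr^*\xi$.

\smallskip
{\it Step 3: restriction to $O$.} An orbit of $\Qh_\sigma$ lies over $O$ exactly when the relative interior of its cone projects into the relative interiors of all three $C_j^*$. If the faces are not compatible, there is no such orbit and (\ref{eq:eval}) vanishes. Assume they are compatible. If the lifted cone $\sigma$ is not contained in $\Lambda$, then again there is no such orbit, and $\hat y^\sigma$ vanishes on $\Lambda$, so both sides of (\ref{eq:main}) are zero. We therefore assume $\sigma\subset\Lambda$. Then the monomials of $\Gamma_i$ do not vanish on $V(\sigma)$, and so $I\subset J$.

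By compatibility, the relative interior of $\Lambda$ is the preimage of the product of the relative interiors of the $C_j^*$, and the same holds for linear spans. Hence the lattice of characters orthogonal to $\Lambda$ is the direct sum of $M_C$ and the lattice with basis $(m_i,e^*_{ji})$, $i\in I_j$. Let
$$T=T_C\times\prod_j(\cc^*)^{I_j}$$
be the corresponding torus. It is finite over $O$. We denote its last coordinates again by $p_{ji}$, and put $p_{ji}=0$ for $i\notin I_j$. On $T$ we have $W=\sum_{i\in I}s_if_i^C$.

The part of $\Qh_\sigma$ over $\prod A[C_j]$ is a product $T\times F$, where $F$ is the orbit closure of $\sigma$ in the toric variety of $\Xh\cap\Lambda$. The part over $O$ is $T\times F_0$ with $F_0$ compact. The class $\varepsilon(\hat y)\,\nu^*\varphi\cap[\Qh_\sigma]$ is made from toric divisors, so it is the product of $[T]$ with a homology class of $F_0$.

On $T\times F_0$ and for $i\in I$, the map to $\pp^2$ is given by the three pullbacks of $\chi^{(m_i,e_i^*)}$, which are the functions $p_{ji}$ on $T$. There $\lambda_i$ is pulled back from the divisor $\{s_i=0\}\subset T$. Since $W$ already vanishes on
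$$\mathcal M=\{s_i=0,\ i\in I\}\subset T,$$
we may forget the supports of the remaining $\lambda_i$ and replace them by $-\mu_i$. Pushing forward first to $T$ and then to $O$, we get
\begin{equation}\label{eq:step3}
q_*(\varphi\cap\overline\xi)=\tau\cdot(-1)^{|I|}[\mathcal M]\quad\text{in }\HH(O),
\end{equation}
where $\tau$ is the integral over $\Lambda$ in (\ref{eq:main}).

\smallskip
{\it Step 4: the class of $\mathcal M$.} Repeat Step~1 for the map $Y_C\to\prod Y_{C_j}$. The pullback of the bundle $\prod Q^{C_j}$ has torus $T$. This torus is the whole preimage of $O$, because $T_C\to\prod T_{C_j}$ is finite. By Lemma~\ref{lem:thom}(iii), the product of the maps (\ref{eq:model}) therefore sends the image of $[Z_C]$ in $H_*(\prod Z_{C_j})$ to $(-1)^{|I|}[\mathcal M]$. By the definition of the pairing (\ref{eq:dual}),
\begin{equation}\label{eq:step4}
\lan a_1\otimes a_2\otimes a_3,\;(-1)^{|I|}[\mathcal M]\ran=\int_{Z_C}a_1a_2a_3 .
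\end{equation}
The theorem follows from (\ref{eq:eval}), (\ref{eq:step3}) and (\ref{eq:step4}).
\end{proof}

\section{Computations}

\subsection{The Primitive Factor}

The second factor in (\ref{eq:main}) is the finite sum (\ref{eq:brion}). We now reduce the first factor to Poincar\'e pairings. Put $I_{jl}=I_j\cap I_l$ and $I_0=I_1\cap I_2\cap I_3$.

\begin{proposition}\label{prop:prim}
Suppose $\int_{Z_C}a_1a_2a_3\ne0$. Then every $i\in I$ lies in at least two of the $I_j$, and the subsystem with index set $I_0$ has finitely many solutions. Over each solution, $Z_C\cap T_C$ becomes a product $Z_{12}\times Z_{13}\times Z_{23}$ after an isogeny. Each $a_j$ becomes a tensor of compactly supported classes of middle degree on the two factors whose label contains $j$.
\end{proposition}

\begin{proof}
If $i$ lies in only one $I_j$, then $s_i$ is invertible on $T$. So $\mathcal M$ is empty and (\ref{eq:step4}) vanishes. Hence any two of the $I_j$ cover $I$.

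Regard $\delta$ as a function on the subsets of $I$. It is submodular, and it is nonnegative because $Z_C\ne\emptyset$. Comparing degrees,
$$2\delta(I)=\delta(I_1)+\delta(I_2)+\delta(I_3)\ge\delta(I)+\delta(I_{12})+\delta(I_3)\ge2\delta(I)+\delta(I_0).$$
Thus $\delta(I_0)=0$ and both inequalities are equalities. Write $M_j$, $M_{jl}$, $M_0$ for the rational spans of the lattices of the subsystems. The second equality says $M_{12}\cap M_3=M_0$, and we have $M_3=M_{13}+M_{23}$. By symmetry, $(M_C\otimes\qq)/M_0$ is the direct sum of the three spaces $M_{jl}/M_0$.

The fiber of $T_C$ over a solution is therefore covered by a product of three tori, in such a way that the equations in $I_{jl}\setminus I_0$ involve only the factor $jl$. This gives the product. By Definition~\ref{def:P}(i) and \cite{De}, Proposition~8.2.7, $a_j$ vanishes on the whole boundary of $Z_{C_j}$, so it comes from $H^*_c(Z_{C_j}\cap T_{C_j})$. It pulls back to a compactly supported class of middle degree on the product of its two factors. These are smooth and affine, so they have no $H^*_c$ below the middle degree, and the K\"unneth formula finishes the proof.
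\end{proof}

The integral is thus obtained by contracting three tensors with the Poincar\'e pairings of the $Z_{jl}$, summing over the solutions, and dividing by the degree of the isogeny. For a hypersurface the only triples that contribute are $(0,0,0)$, the permutations of $(C,C,0)$, and $(C,C,C)$ with $C$ the cone over an edge of the Newton polytope. In the last case $P_C$ is the space of functions with sum zero on the finite set $Z_C$.

\subsection{The Case without Base Points}

Suppose that the monomials of each $f_i$ have no common zero on $Y$. This holds for nondegenerate hypersurfaces, and for the complete intersections of Batyrev-Borisov mirror symmetry. Then $\ell_i=\sum_\rho c_{i\rho}y_\rho$ equals $-\min\lan\mathcal A_i,\cdot\ran$. Hence $\Xb=\Xi_Q$, $u_i=k_i-\ell_i(n)$ and $J=\{1,\ldots,r\}$.

Let $N_C$ be the projection of $C^*$ to $N_\rr$. Write a lattice point $n$ in the relative interior of $N_C$ as $v+\sum l_\rho b_\rho$ inside its cone, with $v$ the index of a sector and integers $l_\rho\ge0$. For $a\in P_C$ put
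$$[a,n]=a\otimes\prod_\rho y_\rho^{l_\rho}\prod_{i\notin I}u_i\;\in\;H^*(X_{\sigma(v)}).$$

\begin{corollary}\label{cor:free}
The classes $[a,n]$ span $H^*_{orb}(X)$. Suppose that $C_1,C_2,C_3$ are compatible, and that $n_1,n_2,n_3$ lie in one cone of $\Xi$, in which $n_1+n_2+n_3=\sum t_\rho b_\rho$ with integers $t_\rho$. Then
$$\bigl\lan[a_1,n_1],[a_2,n_2],[a_3,n_3]\bigr\ran_{orb}=\int_{Z_C}a_1a_2a_3\;\cdot\int_{N_C}\prod_\rho y_\rho^{t_\rho}\prod_{i\notin I}\ell_i .$$
In all other cases the $3$-point function is zero.
\end{corollary}

\begin{proof}
We have $R_C^\infty(\sigma)=0$. Since $u_i+\ell_i$ is linear, higher powers of $u_i$ can be removed modulo $R_C(\sigma)^\perp$, so the classes span. In (\ref{eq:main}) we have $\hat y^\sigma\varepsilon=\prod y_\rho^{\Theta_\rho}$ if we take $\Xh$ to be the fan of $Q\times_YQ\times_YQ$ blown up along the subbundles $\{p_{1i}=p_{2i}=p_{3i}=0\}$. Then $\mu_i-\ell_i$ is the $i$-th exceptional divisor, and any nonempty product of distinct exceptional divisors pushes forward to zero. So we may replace $\mu_i$ by $\ell_i$ and undo the blowups. The toric variety of $\Lambda$ is now a vector bundle over that of $N_C$, and the product of the factors $u_i(n,k_j)$ is its Thom class.
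\end{proof}

\subsection{Mirror Quintic}

Let $X\subset\pp^4/(\zz_5)^3$ be the mirror quintic. If $0\ne C\ne K$, then $\overline O_C$ is an affine space on which $W$ is a nonzero linear form, so $P_C=0$. The face $K$ contributes $H^3(X)$. The rest of the ring is spanned by the classes $[n]=[1,n]$, $n\in N$. In terms of its coefficients in the five vectors $b_\rho$, such an $n$ is an element of $(\frac15\zz_{\ge0})^5$ with integral sum and at least one zero entry. Any four of the $D_\rho$ have intersection number $1/125$, and $L_1$ has class $5D_\rho$. Corollary~\ref{cor:free} gives
$$
\bigl\lan[n_1],[n_2],[n_3]\bigr\ran_{orb}=\begin{cases}1/25&\text{if $n_1+n_2+n_3$ has integer entries with sum $3$,}\\0&\text{otherwise.}\end{cases}
$$
This includes the values $1/25$ found in \cite{PP} for the point sectors and for the curve sectors with an obstruction line bundle.

\subsection{Examples with Base Points}

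The K3 surface of degree $5$ in $\pp(1,1,1,2)$ has one twisted sector $v$, the base point $[0:0:0:1]$. For the triple $(v,v,0)$ we have $J=\emptyset$ and $\varepsilon=1$. With Remark~\ref{rem:unit}, formula (\ref{eq:main}) gives $\lan1_v,1_v,1\ran_{orb}=1/{\rm mult}(\sigma)=1/2$. The formula of Corollary~\ref{cor:free} would contain an extra factor $\ell_1$ and give zero.

The simplest case in which $U_0$ contains non-ambient classes is $X=\{x_1x_2=0\}\subset\pp^1$. Here $K^\vee$ is the half plane $k\ge0$. The fan $\Xi_Q$ has the vectors $(1,1)$, $(0,1)$, $(-1,1)$, and $\Xb$ adds $(\pm1,0)$. The closures of the fibers over the two points of $X$ are disjoint $(-1)$-curves. By (\ref{eq:rule}), the function $y_1=\max(0,\min(n,k))$ represents minus the indicator function of the first point. Its cube has integral $-1$ over $X$, and indeed (\ref{eq:brion}) gives
$$\int_{\rr^4_{\ge0}}\min(n,k_1)\min(n,k_2)\min(n,k_3)\min(k_1,k_2,k_3)=-1 .$$

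\end{document}
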